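\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\pa}{\partial}
\newcommand{\bg}{\mathrm{bg}}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}

\title{The Scattering Determinant with Arbitrary Twists}
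\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the exponential factor in the factorization of the relative scattering determinant of an infinite-area hyperbolic orbisurface. The result holds for every finite-dimensional representation of the fundamental group, with no assumption of unitarity and no condition in the cusps. The exponent is a multiple of $2s-1$, and the scattering determinant equals a zeta-regularized product over resonances times an elementary function of the funnel lengths and the cusp monodromies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\varGamma\subset\mathrm{PSL}(2,\R)$ be a finitely generated non-elementary Fuchsian group, possibly with torsion, such that $X=\varGamma\backslash\mathbb H$ has infinite area. Let
\[
\chi\colon\varGamma\to\mathrm{GL}(V)
\]
be a representation on a complex vector space of dimension $d<\infty$. The hyperbolic Laplacian acts on $\chi$-equivariant maps $\mathbb H\to V$ and so defines an operator $\Delta_{X,\chi}$ on a flat orbibundle over $X$.

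For unitary $\chi$, Doll, Fedosova and Pohl \cite{DFP21,DFP22} continued the resolvent $(\Delta_{X,\chi}-s(1-s))^{-1}$ meromorphically to $\C$. Its poles form the multiset $\cR_{X,\chi}$ of \emph{resonances}. They also constructed the scattering matrix $S_{X,\chi}(s)$ and the \emph{relative scattering determinant}
\begin{equation}\label{eq:tau}
\tau_{X,\chi}(s)=\det\Bigl(\bigl(S_{X_f,\chi}(s)^{-1}\oplus(-1)\bigr)S_{X,\chi}(s)\Bigr).
\end{equation}
Here $X_f$ is the union of the funnels with Dirichlet boundary conditions, and $-1$ acts on the cusp data. To a multiset $\cR_\bullet$ with multiplicity function $m_\bullet$ we attach the Weierstrass product
\[
\cP_\bullet(s)=s^{m_\bullet(0)}\prod_{\mu\in\cR_\bullet\setminus\{0\}}\Bigl(1-\frac s\mu\Bigr)\exp\Bigl(\frac s\mu+\frac{s^2}{2\mu^2}\Bigr).
\]
By \cite[Theorem~A]{DFP22}, for unitary $\chi$ there is a polynomial $q$ of degree at most~$4$ with
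\begin{equation}\label{eq:old}
\tau_{X,\chi}(s)=e^{q(s)}\,\frac{\cP_{X,\chi}(1-s)}{\cP_{X,\chi}(s)}\,\frac{\cP_{X_f,\chi}(s)}{\cP_{X_f,\chi}(1-s)}.
\end{equation}

In this article we compute $q$ and remove the hypothesis on $\chi$. The resolvent, the resonances and the scattering matrix of an arbitrary $\chi$ are constructed in Sections~\ref{sec:res} and~\ref{sec:det}. There we also show that the products converge, and that all objects are the usual ones if $\chi$ is unitary.

To state the results, let $\ell_X$ be the total length of the geodesics that bound the funnels, and let $a_X$ be the area of the convex core. For each of the $n_c$ cusps fix a generator $g$ of its stabilizer. Write the eigenvalues of $\chi(g)$ as $e^{2\pi i\theta}$ with $0\le\Re\theta<1$. Let $\Theta$ be the multiset of all these $\theta$, taken over all cusps and with algebraic multiplicity, and let $n_\chi$ be the multiplicity of $0$ in $\Theta$. We set
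\begin{equation}\label{eq:kappa}
\kappa_{X,\chi}=-\frac{d\,\ell_X}{4}+n_\chi\log2+\sum_{\theta\in\Theta,\ \theta\ne0}\log(2\sin\pi\theta),
\end{equation}
with the principal logarithm. Let $V_1$ be the generalized eigenspace of $\chi(g)$ for the eigenvalue~$1$, and put
\[
r_j=\sum_{\text{cusps}}\rank\bigl((\chi(g)-1)^{2j}|_{V_1}\bigr),\qquad j=1,2,\dots.
\]
The \emph{background multiset} $\cR_\bg$ consists of $\cR_{X_f,\chi}$ and of the points $j+\frac12$ with multiplicity $r_j$. It equals $\cR_{X_f,\chi}$ if $\chi$ is unitary. Finally, let
\[
\cP=\cP_{X,\chi}/\cP_\bg .
\]

\begin{theorem}\label{thm:A}
Let $\chi$ be any finite-dimensional representation. There are $\beta,\delta\in\C$ such that, as $z\to+\infty$,
\begin{equation}\label{eq:exp}
\log\cP(\tfrac12+z)=-\frac{d\,a_X}{2\pi}z^2\log z+\beta z^2-n_\chi z(\log z-1)+\delta z+O(\log z).
\end{equation}
The relative scattering determinant is
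\[
\tau_{X,\chi}(s)=e^{q(s)}\,\frac{\cP_{X,\chi}(1-s)}{\cP_{X,\chi}(s)}\,\frac{\cP_\bg(s)}{\cP_\bg(1-s)},
\qquad q(s)=(\kappa_{X,\chi}+\delta)(2s-1).
\]
\end{theorem}

In particular, \eqref{eq:old} holds with an entire function $q$ if and only if no cusp monodromy has a Jordan block of size at least $3$ for the eigenvalue~$1$.

The number $\delta$ depends only on the two multisets. It comes from the convergence factors in the Weierstrass products, and our second result eliminates it. Put $m=m_{X,\chi}-m_\bg$.

\begin{theorem}\label{thm:B}
Suppose that $m(s)=m(1-s)=0$. The series
\[
\zeta(w;s)=\sum_{\mu\in\C}m(\mu)\bigl((1-s-\mu)^{-w}-(s-\mu)^{-w}\bigr),
\]
with arguments in $(-\pi,\pi]$, converges absolutely for $\Re w>1$. It continues meromorphically to $\Re w>-\frac12$, is holomorphic at $w=0$, and
\[
\tau_{X,\chi}(s)=e^{\kappa_{X,\chi}(2s-1)}\exp\bigl(-\pa_w\zeta(0;s)\bigr).
\]
\end{theorem}

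The last factor is the zeta-regularized product of the numbers $\bigl(\frac{1-s-\mu}{s-\mu}\bigr)^{m(\mu)}$, so this formula has no undetermined constant.

The degree bound $1$ is optimal already for unitary twists. Moreover, no other normalization of the products over the resonances can remove the exponential factor. For unitary $\chi$ let $\varpi_{X,\chi}=\prod|1-\lambda|$, where $\lambda$ runs through the eigenvalues $\lambda\neq1$ of the cusp monodromies.

\begin{corollary}\label{cor:C}
If two unitary pairs $(X,\chi)$ and $(X',\chi')$ have the same resonances and the same funnel resonances, then
\[
\tau_{X,\chi}(s)=\Bigl(\frac{\varpi_{X,\chi}}{\varpi_{X',\chi'}}\Bigr)^{2s-1}\tau_{X',\chi'}(s).
\]
For every $X$ with a cusp there are such pairs with $\varpi_{X,\chi}\ne\varpi_{X',\chi'}$. For at least one of the two, $q$ has degree exactly~$1$.
\end{corollary}

We prove Theorems~\ref{thm:A} and~\ref{thm:B} in a setting where the metric and the lower order terms of the operator may be changed arbitrarily on a compact set. This alters $a_X$ by the change in area and does not alter $\kappa_{X,\chi}$. Hence, among all such perturbations of a given pair, the resonances determine the scattering determinant.

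For trivial $\chi$ and torsion-free $\varGamma$, the factorization \eqref{eq:old} is due to Guillop\'e and Zworski \cite[Proposition~3.7]{GZ97}. In that case Borthwick \cite[Proposition~3.1]{Bo12} proved $\deg q\le2$, which gives $\deg q\le1$ by the symmetry $s\mapsto1-s$. The coefficients of $q$ are treated as additional parameters in the inverse problem of \cite{BP11}. For unitary twists, Doll and Pohl \cite{DP26} recently factorized the Selberg zeta function up to the exponential of a quadratic polynomial and related it to $\tau_{X,\chi}$, extending \cite{BJP05}. This offers another route to a degree bound in the unitary case. The new points here are the value of $q$ and the passage to all representations. These include representations outside the class with non-expanding cusp monodromy studied in \cite{FP20}. For finite area and unitary twists, formulas of the type of Theorem~\ref{thm:B} were found by Friedman, Jorgenson and Smajlovi\'c \cite{FJS16,FJS20}.

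Our proof uses neither self-adjointness nor the Selberg zeta function. We write $\tau_{X,\chi}(s)=F(1-s)/F(s)$, where $F$ is a Fredholm determinant of Dirichlet-to-Neumann operators that tends to $1$ as $s\to+\infty$. Identities of this kind are known in self-adjoint scattering theory, see \cite{EP95,Ca02}. The determinant used for counting resonances is modeled on \cite{GZ95}, and the step from Theorem~\ref{thm:A} to Theorem~\ref{thm:B} follows the method of Voros \cite{Vo87}.

\subsubsection*{Structure of this article}
Section~\ref{sec:prelim} collects the tools. In Section~\ref{sec:model} we estimate the outgoing solutions on funnels and cusps. In Section~\ref{sec:res} we construct the resolvent and study its poles. In Section~\ref{sec:det} we construct the scattering matrix and prove the results stated above.

\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $z=s-\frac12$ and $\ang s=(1+|s|^2)^{1/2}$. The letters $C$ and $c$ denote positive constants. A statement holds for \emph{generic} $s$ if it holds outside a discrete subset of $\C$. We use the sectors
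\[
\Omega=\{s:|\arg z|\le\tfrac\pi8,\ |z|\ge R_0\},\qquad
\Sigma=\{\xi:|\arg\xi|\le\tfrac\pi4,\ |\xi|\ge1\},
\]
where $R_0$ is sufficiently large. Singular values are denoted by $\mu_j$, and the area of a surface or the length of a curve by $|\cdot|$.

For $t>0$ we write $\cE(t)$ for any scalar or matrix of norm at most $\exp(C\ang s^2/t)-1$, with $C$ independent of $s\in\C$ and $t$. Sums, products and bounded multiples of such terms are again $\cE(t)$, and so is any term that is $O(1/t)$.

With $\psi=\Gamma'/\Gamma$ we have
\begin{equation}\label{eq:gamma}
\frac{\Gamma(a)e^{w\psi(a)}}{\Gamma(a+w)}=\prod_{n\ge0}\Bigl(1+\frac{w}{n+a}\Bigr)e^{-w/(n+a)}.
\end{equation}

\begin{lemma}\label{lem:volterra}
Let $\xi\ne0$ and $\Re(\xi e^{i\phi})\ge0$. Suppose that $e^{-\xi t}v(t)$ solves $u''=(\xi^2+p)u$ on the ray $y+e^{i\phi}[0,\infty)$, with $v\to1$ and $v'\to0$ at infinity. If the integral $I$ of $|p|$ over the ray is finite, then $|v(y)-1|$ and $|v'(y)/\xi|$ are at most $e^{I/|\xi|}-1$.
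\end{lemma}

\begin{proof}
Integrating $(e^{-2\xi t}v')'=e^{-2\xi t}pv$ along the ray gives
\begin{equation}\label{eq:volterra}
v'(y)=-\int_y^\infty e^{-2\xi(t-y)}pv\,dt,\qquad
v(y)=1+\int_y^\infty\frac{1-e^{-2\xi(t-y)}}{2\xi}\,pv\,dt.
\end{equation}
The exponential has modulus at most $1$, so Gronwall's inequality applies.
\end{proof}

Let $B(s)$ be a family of Fredholm operators that is meromorphic near $s_0$, has a principal part of finite rank, and is invertible for $s\ne s_0$. Put
\[
M_{s_0}(B)=\frac1{2\pi i}\Tr\oint_{s_0}B(s)^{-1}B'(s)\,ds.
\]
We use three facts from \cite{GS71}. The third follows from the local diagonal form established there.
\begin{itemize}
\item[(M1)] $M_{s_0}(B_1B_2)=M_{s_0}(B_1)+M_{s_0}(B_2)$.
\item[(M2)] If $B-1$ is a trace class family, then $M_{s_0}(B)=\ord_{s_0}\det B$.
\item[(M3)] If $B$ is holomorphic, then $M_{s_0}(B)$ is the dimension of the space of principal parts of those meromorphic germs $v$ for which $Bv$ is holomorphic.
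\end{itemize}

We call a meromorphic function or operator family \emph{tame} if, for some $C$, its norm is at most $\exp(r^C)$ on all circles $|s|=r$ with $r$ outside a set of finite measure. Sums and products of tame families are tame. By the minimum modulus theorem \cite[8.71]{Ti39}, a quotient of entire functions of finite order is tame. By the Borel--Carath\'eodory inequality, a tame entire function without zeros is the exponential of a polynomial.

\section{Outgoing Solutions on the Model Ends}\label{sec:model}

On an end we use coordinates $(x,y)$ with $x\in\R/\ell\Z$ in which the metric is $h(y)^{-2}(dx^2+dy^2)$.
\begin{itemize}
\item On a funnel, $h(y)=\sin y$ with $0<y\le\pi/2$, and $\ell$ is the length of the geodesic $\{y=\pi/2\}$. We set $\varsigma=1$.
\item On a cusp, $h(y)=y\ge1$ and $\ell=1$. We set $\varsigma=-1$.
\end{itemize}
The derivative $\pa_\nu=-\varsigma\pa_y$ points towards infinity. The boundary defining functions of \cite{DFP22} are $\rho_f=\sin y$ and $\rho_c=1/y$.

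A section satisfies $u(x+\ell,y)=\chi(g)u(x,y)$, where $g$ generates the fundamental group of the end. Write $\chi(g)=e^{2\pi iA}$, where the eigenvalues $\theta$ of $A$ satisfy $0\le\Re\theta<1$. Put $\omega=2\pi/\ell$ and
\[
\Lambda_k=\omega(k+A)\quad(k\ge0),\qquad\Lambda_k=-\omega(k+A)\quad(k<0).
\]
If $u=\sum_{k\in\Z}e^{i\omega(k+A)x}u_k(y)$, then $(\Delta-s(1-s))u=0$ becomes
\begin{equation}\label{eq:ode}
u_k''=\bigl(\Lambda_k^2+s(s-1)h^{-2}\bigr)u_k.
\end{equation}
We measure sections with a Hermitian metric that is constant in the frame $e^{i\omega Ax}$. In Sections~\ref{sec:funnel} and~\ref{sec:cusp} we define a matrix solution $\Psi_k(s;y)$ of \eqref{eq:ode}. The solutions $\Psi_k(s;\cdot)b$ with $b\in V$ are called \emph{outgoing}. All matrices in this section are functions of $A$ and hence commute.

\subsection{Model funnel}\label{sec:funnel}
We set $\Psi_k(s;y)=\Psi(s,\Lambda_k;y)$, where
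\[
\Psi(s,\xi;y)=(\sin y)^s\,{}_2F_1\Bigl(\frac{s+i\xi}2,\frac{s-i\xi}2;s+\frac12;\sin^2y\Bigr).
\]
Let $\xi\in\Sigma$ and continue $\Psi$ to $\Im y>0$. The connection formula \cite[15.8.2]{DLMF} and the duplication formula give
\begin{equation}\label{eq:conn}
\frac{\sqrt\pi\,2^{1-s}e^{-i\pi s/2}}{\Gamma(s+\frac12)}\,\Psi(s,\xi;y)
=\frac{\Gamma(i\xi)}{\Gamma(s+i\xi)}\,e_+(y)+\frac{\Gamma(-i\xi)}{\Gamma(s-i\xi)}\,e_-(y).
\end{equation}
Here $e_\pm$ are the solutions for which $e^{\mp\xi y}e_\pm(y)$ is a convergent power series in $e^{2iy}$ with constant term~$1$.

\subsection{Model cusp}\label{sec:cusp}
For $k=0$ we split $V$ into $V_1$ and the sum of the other generalized eigenspaces of $A$. On $V_1$ the matrix $\Lambda_0$ is nilpotent, and we set
\begin{equation}\label{eq:nil}
\Psi_0(s;y)=y^{1-s}\sum_{j\ge0}\frac{(\Lambda_0y/2)^{2j}}{j!\,(1-z)_j},
\end{equation}
with the Pochhammer symbol $(\cdot)_j$. On the other summand, and on all of $V$ if $k\neq0$, the eigenvalues of $\Lambda_k$ are non-zero and have non-negative real part. There we set
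\[
\Psi_k(s;y)=e^{-\Lambda_ky}\,\mathsf k(z,\Lambda_ky),\qquad
\mathsf k(z,x)=(2x/\pi)^{1/2}e^xK_z(x).
\]
This solution is invariant under $s\mapsto1-s$. We shall need that
\begin{equation}\label{eq:order}
\frac{2(x/2)^zK_z(x)}{\Gamma(z)}
=\sum_{j\ge0}\frac{(x/2)^{2j}}{j!\,(1-z)_j}-\frac{\pi(x/2)^zI_z(x)}{\Gamma(z)\sin\pi z}\longrightarrow1
\end{equation}
as $s\to\infty$ in $\Omega$, locally uniformly in $x\in\C\setminus(-\infty,0]$. The limit is clear from the power series when $z$ has distance at least $\frac14$ from $\Z$. It follows for the other $z$ by the maximum principle.

\subsection{Estimates for both ends}
We call the funnel modes and the $V_1$-parts of the zero modes in the cusps the \emph{open channels}. The remaining parts of the cusp modes are the \emph{closed channels}. In an open channel, the leading terms at infinity give the Wronskian
\begin{equation}\label{eq:wronski}
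\Psi_k(1-s)\,\pa_\nu\Psi_k(s)-\Psi_k(s)\,\pa_\nu\Psi_k(1-s)=1-2s.
\end{equation}

For large $\Re s$, the outgoing solutions are exactly those that tend to $0$ at infinity, with one exception. If a cusp monodromy has a positive eigenvalue different from $1$, then $\Lambda_0$ has a non-zero imaginary eigenvalue, and the corresponding solutions oscillate. Our definition is then a radiation condition. Replacing $g$ by $g^{-1}$ selects the opposite one, and our results hold for either choice.

\begin{lemma}\label{lem:jost}
There are matrices $\sigma_k(s)$, invertible if $z\notin\Z$ or $\Re z>d$, such that $U_k=\sigma_k\Psi_k$ is entire in $s$ and
\[
U_k(s;y)=e^{\varsigma\Lambda_ky}\bigl(1+\cE(\ang k)\bigr),\qquad
\pa_\nu U_k(s;y)=-\omega\ang k\,e^{\varsigma\Lambda_ky}\bigl(1+\cE(\ang k)\bigr),
\]
locally uniformly for $y$ in the interior of the end. For fixed $z\notin\Z$, the matrices $\sigma_k(s)^{\pm1}$ grow at most polynomially in $k$.
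\end{lemma}

\begin{proof}
For any fixed $k$, the estimates only say that $U_k$ and $\pa_\nu U_k$ are $O(e^{C\ang s^2})$. Also, by Cauchy's formula on a fixed contour around the spectrum of $A$, it suffices to prove uniform estimates with a scalar $\xi$ in place of $\Lambda_k$.

In the closed channels take $\sigma_k=1$ and apply Lemma~\ref{lem:volterra} with $p=s(s-1)t^{-2}$ and $\phi=-\arg\xi$. This is uniform for $|\arg\xi|\le3\pi/4$. In the open channel of a cusp take $\sigma_0=(1-z)_d$.

On a funnel take $\sigma_k=1/\Gamma(s+\frac12)$ for bounded $k$. In the resulting series the first $C\ang s$ terms are $O(e^{C\ang s^2})$, and the later ones decrease geometrically. For large $|k|$ we have $\xi\in\Sigma$, and we let $U$ be \eqref{eq:conn} multiplied by $e^{s\psi(i\xi)}$. Then
\[
U=g_+e_++e^{s(\psi(i\xi)-\psi(-i\xi))}g_-e_-,\qquad
g_\pm=\frac{\Gamma(\pm i\xi)e^{s\psi(\pm i\xi)}}{\Gamma(s\pm i\xi)}.
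\]
We have $|(1+w)e^{-w}-1|\le e^{3|w|^2}-1$ and $\sum_{n\ge0}|n\pm i\xi|^{-2}\le C/|\xi|$. Thus \eqref{eq:gamma} gives $g_\pm=1+\cE(|\xi|)$. Lemma~\ref{lem:volterra}, with $\phi=3\pi/4$ for $e_+$ and $\phi=\pi/4$ for $e_-$, gives
\[
e_\pm=e^{\pm\xi y}(1+\cE(|\xi|)),\qquad e_\pm'=\pm\xi e^{\pm\xi y}(1+\cE(|\xi|)).
\]
Finally, $\psi(i\xi)-\psi(-i\xi)$ is bounded on $\Sigma$, so
\[
\bigl|e^{s(\psi(i\xi)-\psi(-i\xi))-2\xi y}\bigr|\le e^{C|s|-\sqrt2|\xi|y}\le e^{-|\xi|y}e^{C'\ang s^2/|\xi|}=\cE(|\xi|).
\]
This proves the estimates. The last claim follows from $\psi(i\xi)=O(\log(2+|\xi|))$.
\end{proof}

Fix an interior value $y_1$ and set $N_k(s)=\pa_\nu\Psi_k(s;y_1)\Psi_k(s;y_1)^{-1}$.

\begin{lemma}\label{lem:sign}
For $s\in\Omega$ and all $k$, the matrix $\Psi_k(s;y_1)$ is invertible, and $\Re(N_k(s)b,b)\le0$ for all $b\in V$.
\end{lemma}

\begin{proof}
For all funnel modes, and for all but finitely many cusp modes, the matrix in \eqref{eq:ode} has positive definite real part when $s\in\Omega$. Let $u=\Psi_kb$ with $b\neq0$. Integration by parts between $y_1$ and the infinity of the end gives
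\[
\Re(\pa_\nu u,u)(y_1)=-\int\bigl(|u'|^2+\Re(u'',u)\bigr)\,dy<0,
\]
which proves both claims. For the other cusp modes, \eqref{eq:nil} and \eqref{eq:order} show that $\Psi_k$ equals $y^{1-s}(1+o(1))$ times an invertible matrix independent of $y$. The error term may be differentiated by Cauchy's estimate. Hence $N_k(s)=(1-s)/y_1+o(1)$.
\end{proof}

\subsection{A product of Bessel functions}
For $\Re\theta\ge0$, $\theta\neq0$, put $x_k=2\pi(k+\theta)$ and
\[
G_\theta(s)=\prod_{k\ge0}\mathsf k(z,x_k)\exp\Bigl(-\frac{s(s-1)}{2x_k}\Bigr).
\]
Each factor is $1+\cE(|x_k|)$. One iteration of \eqref{eq:volterra} on the ray $[1,\infty)$ shows that it is $1+O(\ang s^4|x_k|^{-2})$ if $|x_k|\ge\ang s^2$. Hence $G_\theta$ is entire of finite order, and $G_\theta(1-s)=G_\theta(s)$. We set
\[
G_c=G_1^{2n_\chi}\prod_{\theta\in\Theta,\ \theta\ne0}G_\theta\,G_{1-\theta}.
\]
This product has one factor $\mathsf k(z,\xi)$ for each eigenvalue $\xi$ of $\Lambda_k$ in each closed channel. A related determinant for the untwisted cusp is studied in \cite[Section~6]{FvP20}.

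\begin{lemma}\label{lem:bessel}
There is $\beta_c\in\C$ such that, as $z\to+\infty$,
\begin{align*}
\log G_c(s)={}&-\frac{d\,n_c}{2\pi}z^2\log z+\beta_cz^2-n_\chi z(\log z-1)\\
&-\Bigl(\frac{d\,n_c}4+n_\chi\log2+\sum_{\theta\in\Theta,\ \theta\ne0}\log(2\sin\pi\theta)\Bigr)z+O(\log z).
\end{align*}
\end{lemma}

\begin{proof}
By the reflection formula for $\Gamma$, it suffices to show that
\begin{equation}\label{eq:Gtheta}
\begin{split}
\log G_\theta(s)={}&-\frac{z^2\log z}{4\pi}+\beta_\theta z^2+\Bigl(\frac12-\theta\Bigr)z\log\frac z{\pi e}\\
&+z\log\frac{\Gamma(\theta)}{\sqrt{2\pi}}-\frac z8+O(\log z)
\end{split}
\end{equation}
for some $\beta_\theta$, with the branch of $\log\Gamma$ that is real on $(0,\infty)$. By \eqref{eq:order} and Stirling's formula,
\[
\log\mathsf k(z,2\pi\theta)=z\log\frac z{\pi e}-z\log\theta+O(\log z).
\]
So \eqref{eq:Gtheta} for $\theta+1$ implies it for $\theta$, and we may assume that all $x_k$ lie in $\Sigma$.

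The uniform expansion of $K_z(zu)$ in \cite[10.41.4 and \S10.41(iii)]{DLMF} gives, for $|\arg u|\le\pi/4$,
\[
\mathsf k(z,zu)=(1+u^{-2})^{-1/4}e^{z\varphi(u)}\Bigl(1+O\bigl(z^{-1}\ang u^{-1}+z^{-4}\bigr)\Bigr),
\]
where
\[
\varphi(u)=u-\sqrt{1+u^2}+\log\frac{1+\sqrt{1+u^2}}{u}.
\]
For the error term we use that the correction terms of the expansion are polynomials in $(1+u^2)^{-1/2}$ without constant term. This formula fixes a logarithm of each factor of $G_\theta$ that is continuous in $z$. For $k>z^4$ that logarithm is small, hence principal, hence $O(z^4k^{-2})$. With $u_k=x_k/z$, summation of the errors for $k\le z^4$ gives
\begin{equation}\label{eq:twosums}
\log G_\theta(s)=z\sum_{k\ge0}\Bigl(\varphi(u_k)-\frac1{2u_k}\Bigr)-\frac14\sum_{k\ge0}\log(1+u_k^{-2})+O(\log z).
\end{equation}
By \eqref{eq:gamma} with $a=\theta$ and $w=\pm iz/2\pi$, the second sum is $z/2+O(\log z)$.

For the first sum write $\varphi(u)=\log(1+\frac1{2u})+\tilde\varphi(u)$. The function $\tilde\varphi$ is holomorphic and $O(\ang u^{-2})$ within distance $\frac14$ of $[0,\infty)$, and $\tilde\varphi(0)=\log4-1$. The Euler--Maclaurin formula yields
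\[
\sum_{k\ge0}\tilde\varphi(u_k)=\frac z{2\pi}\int_0^\infty\tilde\varphi(u)\,du+\Bigl(\frac12-\theta\Bigr)(\log4-1)+O(z^{-1}).
\]
By \eqref{eq:gamma} with $w=z/4\pi$ and Stirling's formula, the rest of the first sum is
\[
\log\frac{\Gamma(\theta)}{\sqrt{2\pi}}+w\psi(\theta)+w-\Bigl(w+\theta-\frac12\Bigr)\log w+O(z^{-1}).
\]
Inserting these expressions into \eqref{eq:twosums} proves \eqref{eq:Gtheta}.
\end{proof}

\section{Analysis of the Resolvent}\label{sec:res}

From now on $X$ may be any Riemannian orbisurface with finitely many cone points that agrees, outside a compact set, with finitely many funnels and cusps. We consider a second order operator $L$ with smooth coefficients on an orbibundle of rank $d$. We assume that its principal symbol is the scalar given by the metric, and that $L$ is a twisted Laplacian near infinity. Put $L_s=L-s(1-s)$.

Let $X_0$ be the disjoint union of the corresponding model funnels $\{y\le\pi/2\}$ and model cusps $\{y\ge1\}$, with their twisted Laplacians and Dirichlet boundary conditions. All constructions below apply to $X_0$ as well, and a subscript $0$ on an operator family refers to $X_0$.

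\subsection{Reduction to a compact surface}
Cut each end along a circle $\{y=y_1\}$. Let $Y$ be the union of these circles, and let $Z\subset X$ and $Z_0\subset X_0$ be the compact parts. We place $Y$ so far out that the two operators agree beyond $Y$ and on a collar of $Y$ inside $Z$ and $Z_0$. Let $\cH$ be the space of $H^2$-sections over $Z$. In the case of $Z_0$ we require them to vanish on $\pa X_0$. The Dirichlet problem
\[
\cD(s)\colon\cH\to L^2(Z)\oplus H^{3/2}(Y),\qquad u\mapsto(L_su,u|_Y),
\]
is Fredholm of index zero.

Suppose that $L_su=0$ and $f=u|_Y$. Choose a Hermitian connection $\nabla$ that is trivial in the frame $e^{i\omega Ax}$ on the collar. Green's formula gives
\[
\int_Y(\pa_\nu u,f)\,dx=\|\nabla u\|^2+s(s-1)\|u\|^2+O(\|u\|_{H^1}\|u\|).
\]
Applying it with a fixed bounded extension of $f$ as test section bounds the same integral by $C\ang s^2\|u\|_{H^1}\|f\|_{H^{1/2}}$. For $s\in\Omega$ we obtain
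\begin{equation}\label{eq:energy}
\Re\int_Y(\pa_\nu u,f)\,dx\ge c\|u\|_{H^1}^2,\qquad\|u\|_{H^1}\le C|z|^2\|f\|_{H^{1/2}}.
\end{equation}
Thus $\cD$ is invertible on $\Omega$, and $\cD^{-1}$ is finitely meromorphic on $\C$. So is the Dirichlet-to-Neumann operator $N_Z(s)\colon f\mapsto\pa_\nu u|_Y$. It is a pseudodifferential operator with the same principal symbol as the Fourier multiplier $\omega\ang k$, and $N_Z(1-s)=N_Z(s)$.

Let $N(s)$, $\alpha(s)$ and $\hat\alpha(s)$ be the Fourier multipliers on $Y$ with entries
\[
N_k(s),\qquad\alpha_k=e^{-\varsigma\Lambda_ky_1}U_k(s;y_1),\qquad\hat\alpha_k=e^{-\varsigma\Lambda_ky_1}\pa_\nu U_k(s;y_1).
\]
By Lemmas~\ref{lem:jost} and~\ref{lem:sign}, $\alpha$ and $\hat\alpha$ are entire, $\alpha-1$ is compact, and $\alpha$ is invertible on $\Omega$. Hence $N=\alpha^{-1}\hat\alpha$ is finitely meromorphic. We define
\[
T(s)=N_Z(s)-N(s),\qquad B(s)u=\alpha(s)\,\pa_\nu u|_Y-\hat\alpha(s)\,u|_Y,
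\]
and the entire family
\[
\cA(s)\colon\cH\to L^2(Z)\oplus H^{1/2}(Y),\qquad u\mapsto(L_su,B(s)u).
\]
These operators are related by
\begin{equation}\label{eq:triangular}
\cA\,\cD^{-1}=\begin{pmatrix}1&0\\ *&\alpha T\end{pmatrix}.
\end{equation}
By \eqref{eq:energy}, the trace theorem and Lemma~\ref{lem:sign},
\begin{equation}\label{eq:coercive}
\Re\int_Y(T(s)f,f)\,dx\ge c\|f\|_{H^{1/2}}^2,\qquad s\in\Omega.
\end{equation}
The map $T(s)\colon H^{3/2}\to H^{1/2}$ is a compact perturbation of $2\omega\ang k$, so it has index zero. Therefore $T$ and $\cA$ are invertible on $\Omega$.

\begin{lemma}\label{lem:growth}
The families $\cA^{-1}$ and $\cD^{-1}$ are finitely meromorphic and tame, and
\[
\sum_{|s_0|\le r}M_{s_0}(\cA)=O(r^2\log r).
\]
\end{lemma}

\begin{proof}
Fix $s_*\in\Omega$ and write $\cA(s)\cA(s_*)^{-1}=1+Q(s)$. The inclusion $\cH\to L^2(Z)$ has singular values $O(1/j)$. Together with Lemma~\ref{lem:jost}, this gives
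\[
\mu_j(Q(s))\le\exp(C\ang s^2/j)-1.
\]
In particular the analytic Fredholm theorem applies. Using $\mu_{3j-2}(Q^3)\le\mu_j(Q)^3$ and splitting the sum at $j=\ang s^2$, we get
\[
\sum_j\log\bigl(1+\mu_j(Q^3)\bigr)\le C\ang s^2\log(2+|s|).
\]
The entire function $\det(1+Q^3)$ equals $1$ at $s_*$, and the logarithm of its modulus obeys this bound. Since $1+Q^3=(1+Q)(1-Q+Q^2)$, it vanishes to order at least $M_{s_0}(\cA)$ at $s_0$. Jensen's formula gives the counting estimate. Tameness follows from the inequality
\[
\|(1+Q^3)^{-1}\|\le|\det(1+Q^3)|^{-1}\prod_j\bigl(1+\mu_j(Q^3)\bigr)
\]
of \cite[Theorem~V.5.1]{GK69}. The same proof applies to $\cD$.
\end{proof}

A section is \emph{outgoing} if all of its modes are outgoing near infinity. Given $f\in L^2_{\mathrm{cpt}}$, choose $Z$ to contain its support. For generic $s$, a solution of $L_su=f$ is outgoing if and only if $B(s)u=0$. This forces $u|_Z=\cA(s)^{-1}(f,0)$ and, beyond $Y$,
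\[
u_k(y)=U_k(s;y)U_k(s;y_1)^{-1}u_k(y_1).
\]
The matrix in this formula is $O(e^{-\omega|k||y-y_1|})$ by Lemma~\ref{lem:jost}, so these modes do define an $H^2_{\mathrm{loc}}$-section. Hence there is a unique outgoing solution, and it is meromorphic in $s$. We denote it by $R(s)f$ and call $R$ the \emph{resolvent}.

\subsection{Multiplicities}
Let $\cN(s_0)$ be the space of principal parts at $s_0$ of the functions $R(s)f(s)$, where $f$ is a polynomial in $s$ with coefficients in $L^2_{\mathrm{cpt}}$. The \emph{multiplicity} of $s_0$ as a resonance is
\[
m_{X,\chi}(s_0)=\dim\cN(s_0).
\]
The same definition applies to $X_0$ and to $X_f$.

\begin{prop}\label{prop:mult}
We have $M_{s_0}(\cA)=m_{X,\chi}(s_0)+e(s_0)$, where the integer $e(s_0)\ge0$ depends only on $B$. In particular, there are no resonances in $\Omega$, and there are $O(r^2\log r)$ resonances in $|s|\le r$.
\end{prop}

For unitary twists the better bound $O(r^2)$ is known \cite[Theorem~B]{DFP21}. The weaker bound suffices for the Weierstrass products to converge and have finite order.

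\begin{proof}
Near $s_0$, all but finitely many $\alpha_k$ are invertible. For each of the other $k$, the Smith normal form writes the $d\times2d$ matrix $(\alpha_k,-\hat\alpha_k)$ as a holomorphic square matrix $\gamma_k(s)$ times a holomorphic matrix that has rank $d$ at $s_0$. This gives $B=\gamma\tilde B$ with $\tilde B(s_0)$ surjective. Put $e(s_0)=\sum_k\ord_{s_0}\det\gamma_k$ and $\tilde\cA=(L_s,\tilde B)$. By (M1)--(M3), $M_{s_0}(\cA)-e(s_0)$ is the dimension of the space $\cN_Z$ of principal parts of germs $v$ with $\tilde\cA v$ holomorphic. We claim that restriction to $Z$ is an isomorphism $\cN(s_0)\to\cN_Z$.

Let $u=Rf$. Beyond $Y$, each mode $u_k$ is the sum of an outgoing solution and the solution $w_k$ of the inhomogeneous equation that vanishes near infinity. The former is annihilated by $\tilde B$, and the latter is entire in $s$. So all Fourier coefficients of $\tilde Bu$ are holomorphic at $s_0$, and the restriction map is well defined.

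If $u|_Z$ is holomorphic, then so are the Cauchy data of every mode on $Y$. Hence all modes are holomorphic on the whole end. This proves injectivity.

Finally let $\tilde\cA v$ be holomorphic. Since $\tilde B$ has a holomorphic right inverse near $s_0$, we may subtract a holomorphic germ from $v$ and assume $\tilde Bv=0$. Then $v=(Rf)|_Z$, where $f$ is $L_sv$ extended by zero. Replacing $f$ by a Taylor polynomial of high degree does not change the principal part. This proves surjectivity.
\end{proof}

\begin{lemma}\label{lem:unitary}
For $s_0\ne\frac12$, the number $m_{X,\chi}(s_0)$ is the rank of $\res_{s_0}R$. If $L=\Delta_{X,\chi}$ is as in the introduction and $\chi$ is unitary, then the resolvent and all multiplicities agree with those of \cite{DFP21,DFP22}.
\end{lemma}

\begin{proof}
The function $\lambda=s(1-s)$ is a local coordinate at $s_0\ne\frac12$. For $u=Rf$ we have $\res(\lambda^ju)=L^j\res u$ for all $j$. So the principal part of $u$ is determined by its residue. For a test section $f$, the difference $\lambda^jRf-RL^jf$ is holomorphic. By density, the residues of the elements of $\cN(s_0)$ therefore form exactly the range of $\res_{s_0}R$.

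If $\chi$ is unitary and $\Re s>\frac12$, the square integrable solutions of \eqref{eq:ode} are the outgoing ones. Hence $R$ continues the $L^2$-resolvent. At $\frac12$ its pole is at most simple \cite[Section~5.3]{DFP22}, so $\dim\cN(\frac12)$ is again the rank of the residue.
\end{proof}

\begin{lemma}\label{lem:modelmult}
For all $s_0\in\C$ we have $m_{X_0,\chi}(s_0)=m_\bg(s_0)+\ord_{s_0}G_c$.
\end{lemma}

\begin{proof}
The resolvent of $X_0$ decomposes over the ends and the channels. The funnels contribute $m_{X_f,\chi}$. In a channel of a cusp, suppose that $\tilde U(s;y)$ is an entire square matrix solution whose columns are outgoing for generic $s$ and are linearly independent solutions for every $s$. As in the proof of Proposition~\ref{prop:mult}, we have $Rf=w+\tilde Ub(s)$ with $w$ entire and vanishing near infinity. The boundary condition reads $\tilde U(s;1)b(s)=-w(1)$. Every polynomial occurs as $w(1)$, as one sees by choosing $w$ first. Also, $\tilde Ub$ is holomorphic only if $b$ is. By (M2) and (M3), the channel contributes $\ord_{s_0}\det\tilde U(s;1)$.

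In a closed channel we can take $\tilde U=\Psi_k$, which is triangular in a Jordan basis of $A$ and has non-zero solutions on its diagonal. These channels contribute $\ord_{s_0}G_c$ in total.

In the open channel choose a Jordan basis $(v_i)$ of $\Lambda_0|_{V_1}$, and let $J_i$ be the largest integer with $\Lambda_0^{2J_i}v_i\ne0$. Take the columns $(1-z)_{J_i}\Psi_0v_i$, which are entire by \eqref{eq:nil}. They are clearly independent unless $z$ is a positive integer $j$. At $z=j$, the term of lowest order in $y$ of the $i$-th column is a non-zero multiple of $y^{1/2-j}v_i$ if $J_i<j$, and of $y^{1/2+j}\Lambda_0^{2j}v_i$ if $J_i\ge j$. So the columns are independent there too. Since $\Psi_0(s;1)$ is unipotent,
\[
\det\tilde U(s;1)=\prod_i(1-z)_{J_i}=\prod_{j\ge1}(j-z)^{\rank(\Lambda_0^{2j}|_{V_1})}.
\]
Summed over the cusps, these exponents are the numbers $r_j$.
\end{proof}

\section{Scattering Determinant}\label{sec:det}

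\subsection{Scattering matrix}
A \emph{boundary datum} consists of a smooth section over the circle at infinity of each funnel and a vector of $V_1$ for each cusp. We identify it with its rapidly decreasing family of coefficients $a=(a_k)$ in the open channels. Given $a$, we seek a solution of $L_su=0$ that is outgoing in the closed channels and satisfies
\begin{equation}\label{eq:scatt}
u_k=\Psi_k(1-s;\cdot)\,a_k+\Psi_k(s;\cdot)\,b_k
\end{equation}
in the open ones. The \emph{scattering matrix} is the map $S_{X,\chi}(s)\colon a\mapsto b$.

For unitary twists this is the operator of \cite[Section~5.2]{DFP22}. Indeed, the generalized eigenfunction used there grows at most polynomially in the cusps, so it is outgoing in the closed channels. The Fourier coefficients of its two leading terms at infinity are the $a_k$ and $b_k$ in \eqref{eq:scatt}.

Let $J(s)$ be the multiplier that equals $\Psi_k(s;y_1)^{-1}$ in the open channels and $0$ in the closed ones. In the open channels let $S_Y(s)$ be the multiplier $-\Psi_k(s;y_1)^{-1}\Psi_k(1-s;y_1)$. For generic $s$, Lemma~\ref{lem:jost} shows that the entries of $J(s)$ decay exponentially and that those of $S_Y(s)^{\pm1}$ grow at most polynomially.

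\begin{prop}\label{prop:S}
For generic $s$, the problem \eqref{eq:scatt} has a unique solution, the operator $S_Y(s)^{-1}S_{X,\chi}(s)-1$ is smoothing, and
\[
\det\bigl(S_Y(s)^{-1}S_{X,\chi}(s)\bigr)=\det\bigl(T(s)^{-1}T(1-s)\bigr).
\]
\end{prop}

\begin{proof}
By \eqref{eq:wronski}, the conditions on $u$ are equivalent to $\pa_\nu u-N(s)u=(2s-1)J(s)a$ on $Y$. This determines
\[
u|_Y=(2s-1)T(s)^{-1}J(s)a,
\]
and hence $u$. To see that the modes can be summed beyond $Y$, write $u_k$ as the outgoing solution with value $u_k(y_1)$ plus the solution with Cauchy data $(0,(2s-1)J_ka_k)$. On a funnel the latter is $O(\ang k^Ce^{-\omega|k|y})$, locally uniformly in $0<y\le y_1$.

Evaluating \eqref{eq:scatt} on $Y$ gives $S_{X,\chi}=S_Y+(2s-1)JT^{-1}J$, that is,
\[
S_Y(s)^{-1}S_{X,\chi}(s)=1+(1-2s)J(1-s)T(s)^{-1}J(s).
\]
The operator $N_Z$ and the closed channels are invariant under $s\mapsto1-s$. So \eqref{eq:wronski} gives
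\[
T(1-s)-T(s)=N(s)-N(1-s)=(1-2s)J(s)J(1-s).
\]
The claim follows by moving $J(1-s)$ cyclically inside the determinant.
\end{proof}

\subsection{A determinant on the cutting circles}
Put
\[
W(s)=T(s)-T_0(s)=N_Z(s)-N_{Z_0}(s).
\]

\begin{prop}\label{prop:F}
The operator $W(s)$ is smoothing for generic $s$, and the function
\[
F(s)=\det\bigl(T_0(s)^{-1}T(s)\bigr)=\det\bigl(1+T_0(s)^{-1}W(s)\bigr)
\]
is meromorphic on $\C$. Moreover:
\begin{enumerate}
\item[(i)] $F(s)=1+O(e^{-c|z|})$ on $\Omega$;
\item[(ii)] $F$ is tame;
\item[(iii)] $\ord_{s_0}F=m_{X,\chi}(s_0)-m_{X_0,\chi}(s_0)-M_{s_0}(\cD)+M_{s_0}(\cD_0)$;
\item[(iv)] the determinant \eqref{eq:tau} exists, and $\tau_{X,\chi}(s)=F(1-s)/F(s)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u$ and $u^0$ be the solutions on $Z$ and $Z_0$ with boundary value $f$ on $Y$. On the collar, the modes of $w=u-u^0$ solve \eqref{eq:ode}. They vanish on $Y$ and have normal derivative $(Wf)_k$ there.

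Suppose that $s\in\Omega$ or that $|k|\ge C\ang z$. On the collar, the real part of the matrix in \eqref{eq:ode} is then at least $\eta^2$, where $\eta=c(|k|+|z|)$. It follows that $|w_k|''\ge\eta^2|w_k|$ wherever $w_k\ne0$. Hence
\[
|w_k(y)|\ge|(Wf)_k|\,\eta^{-1}\sinh(\eta|y-y_1|).
\]
Evaluating on the inner boundary of the collar, we obtain
\begin{equation}\label{eq:W}
|(Wf)_k|\le Ce^{-c(|k|+|z|)}\bigl(\|u\|_{H^1}+\|u^0\|_{H^1}\bigr).
\end{equation}
Thus $W$ is a meromorphic family of smoothing operators, and $F$ is meromorphic. The determinant is the same on $H^{1/2}(Y)$ and on $H^{3/2}(Y)$.

(i) By \eqref{eq:coercive}, $T_0^{-1}$ is uniformly bounded on $H^{1/2}$ for $s\in\Omega$. By \eqref{eq:W} and \eqref{eq:energy}, the trace norm of $W$ on this space is $O(e^{-c|z|})$.

(ii) Remove the modes with $|k|<C\ang z$ and apply \eqref{eq:W} to the others. This shows that $W\colon H^{3/2}\to H^{1/2}$ satisfies
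\[
\mu_j(W)\le Ce^{C\ang z-cj}\bigl(\|\cD^{-1}\|+\|\cD_0^{-1}\|\bigr).
\]
Further, $T_0^{-1}f$ is the boundary value of $\cA_0^{-1}(0,\alpha f)$. So $T_0^{-1}\colon H^{1/2}\to H^{3/2}$ is tame by Lemmas~\ref{lem:jost} and~\ref{lem:growth}. For $r=|s|$ outside a set of finite measure we conclude that
\[
\log|F(s)|\le\sum_j\log\bigl(1+\exp(r^C-cj)\bigr)=O(r^{2C}).
\]

(iii) By \eqref{eq:triangular} and (M1), we have $M_{s_0}(\alpha T)=M_{s_0}(\cA)-M_{s_0}(\cD)$, and likewise for $X_0$. By (M2), $\ord_{s_0}F=M_{s_0}(\alpha T)-M_{s_0}(\alpha T_0)$. Now apply Proposition~\ref{prop:mult}. The term $e(s_0)$ is the same for $X$ and $X_0$ and cancels.

(iv) On a cusp of $X_0$ the scattering matrix is $-\Psi_0(s;1)^{-1}\Psi_0(1-s;1)$. By \eqref{eq:nil}, this is minus a unipotent matrix. Hence
\[
\tau_{X,\chi}(s)=\det\bigl(S_{X_0,\chi}(s)^{-1}S_{X,\chi}(s)\bigr)
=\frac{\det(T(s)^{-1}T(1-s))}{\det(T_0(s)^{-1}T_0(1-s))}
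\]
by Proposition~\ref{prop:S}. The determinant of $T_0(s)^{-1}T(1-s)$ equals both $F(s)$ times the numerator and $F(1-s)$ times the denominator.
\end{proof}

\subsection{The factorization}
Let $L_Z$ be the Dirichlet realization of $L$ on $Z$. Put $\lambda=s(s-1)=z^2-\frac14$ and fix a large $\lambda_*>0$. The regularized Fredholm determinant
\[
D_Z(s)={\det}_2\bigl(1+(\lambda-\lambda_*)(L_Z+\lambda_*)^{-1}\bigr)
\]
is entire of finite order and invariant under $s\mapsto1-s$. Its order at $s_0$ is $M_{s_0}(\cD)$. Indeed, both numbers are the algebraic multiplicity of the eigenvalue $s_0(1-s_0)$, doubled if $s_0=\frac12$.

For operators of Laplace type with Dirichlet conditions we have
\[
\Tr e^{-tL_Z}=\frac{d\,|Z|}{4\pi t}-\frac{d\,|\pa Z|}{8\sqrt{\pi t}}+O(1),\qquad t\to0,
\]
see \cite{BG90}. Cone points affect only the remainder, since a non-trivial rotation of a uniformizing chart contributes $O(\int_{\R^2} t^{-1}e^{-c|x|^2/t}dx)=O(1)$. For large $t$ the trace is $O(e^{Ct})$. As $\lambda\to+\infty$, it follows that
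\begin{align*}
\pa_\lambda^2\log D_Z&=-\Tr(L_Z+\lambda)^{-2}=-\int_0^\infty te^{-t\lambda}\Tr e^{-tL_Z}\,dt\\
&=-\frac{d\,|Z|}{4\pi\lambda}+\frac{d\,|\pa Z|}{16\lambda^{3/2}}+O(\lambda^{-2}).
\end{align*}
Integrating twice, we find $\beta_Z\in\C$ with
\begin{equation}\label{eq:DZ}
\log D_Z(s)=-\frac{d\,|Z|}{2\pi}z^2\log z+\beta_Zz^2-\frac{d\,|\pa Z|}4z+O(\log z).
\end{equation}
The same holds for $Z_0$. We have
\begin{equation}\label{eq:geometry}
|\pa Z_0|-|\pa Z|=\ell_X+n_c,\qquad|Z|-|Z_0|+n_c=a_X.
\end{equation}
For a perturbed metric, the second identity serves as the definition of $a_X$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Set $G=G_cD_Z/D_{Z_0}$, so that $G(1-s)=G(s)$. By Proposition~\ref{prop:F}(iii) and Lemma~\ref{lem:modelmult}, the function $FG$ has order $m_{X,\chi}(s_0)-m_\bg(s_0)$ at every $s_0$. So $FG/\cP$ is entire and has no zeros. It is tame by Proposition~\ref{prop:F}(ii). Hence there is a polynomial $p$ with
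\begin{equation}\label{eq:key}
\cP(s)=e^{p(z)}F(s)G(s).
\end{equation}
Lemma~\ref{lem:bessel}, \eqref{eq:DZ} and \eqref{eq:geometry} give, for some $\beta'\in\C$ and $z\to+\infty$,
\begin{equation}\label{eq:G}
\log G(s)=-\frac{d\,a_X}{2\pi}z^2\log z+\beta'z^2-n_\chi z(\log z-1)-\kappa_{X,\chi}z+O(\log z).
\end{equation}

The function $\cP$ has no zeros or poles in $\Omega$. So for large $z$ with $|\arg z|\le\pi/16$ we have $|s-\mu|\ge c(|s|+|\mu|)$ whenever $m(\mu)\neq0$. By dominated convergence,
\[
(\log\cP)'''(s)=2\sum_\mu m(\mu)(s-\mu)^{-3}\longrightarrow0
\]
in this sector, and therefore $\log\cP(s)=o(|z|^3)$ there. Comparing with \eqref{eq:key}, \eqref{eq:G} and Proposition~\ref{prop:F}(i), we see that $p(z)=p_2z^2+p_1z+p_0$. The same comparison proves \eqref{eq:exp}, with $\delta=p_1-\kappa_{X,\chi}$. Finally, Proposition~\ref{prop:F}(iv) and the symmetry of $G$ give
\[
\tau_{X,\chi}(s)=e^{p(z)-p(-z)}\frac{\cP(1-s)}{\cP(s)}=e^{(\kappa_{X,\chi}+\delta)(2s-1)}\frac{\cP(1-s)}{\cP(s)}.\qedhere
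\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first show that \eqref{eq:exp} may be differentiated. Its remainder $\epsilon(z)$ is holomorphic and $O(|z|^3)$ for large $z$ with $|\arg z|\le\pi/16$, and it is $O(z^{1/4})$ on the real axis. Apply the Phragm\'en--Lindel\"of principle to $\epsilon(e^v)\exp(-v/4\pm iCv^2)$, with $C$ large, on the half-strips $0\le\pm\Im v\le\pi/16$. This gives $\epsilon(z)=O(|z|^{1/4+2C|\arg z|})$. Thus $\epsilon(z)=O(|z|^{1/2})$ in a narrower sector. By Cauchy's estimate, $\epsilon^{(j)}(z)=O(|z|^{1/2-j})$ in any still narrower one.

Now fix $s$. Since the zeros and poles of $\cP$ avoid $\Omega$, the difference of powers in $\zeta(w;s)$ is $O(|\mu|^{-1-\Re w})$. So the series converges for $\Re w>1$. By Theorem~\ref{thm:A}, we have to continue it and to prove
\begin{equation}\label{eq:goal}
\exp\bigl(-\pa_w\zeta(0;s)\bigr)=e^{2\delta z}\,\cP(1-s)/\cP(s).
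\end{equation}
For only finitely many $\mu$ with $m(\mu)\ne0$ does $s-\mu$ or $1-s-\mu$ lie on the negative real axis. We remove these from $\zeta$ and cancel the corresponding linear factors of $\cP$. This changes both sides of \eqref{eq:goal} by the same factor and does not change $\delta$. Then
\[
\Phi(t)=\log\cP(t+1-s)-\log\cP(t+s)
\]
is smooth on $[0,\infty)$, where we use the same branch in both terms for large $t$. By the first paragraph, there are constants $a_1,a_2,a_3$ such that
\[
\Phi(t)=a_1t\log t+a_2t+a_3\log t-2\delta z+O(t^{-1/2}),
\]
and this expansion may be differentiated twice. Moreover,
\[
\Phi''(t)=-\sum_\mu m(\mu)\bigl((t+1-s-\mu)^{-2}-(t+s-\mu)^{-2}\bigr),
\]
where each difference is $O((t+\ang\mu)^{-3})$. For $1<\Re w<2$, Euler's beta integral and Fubini's theorem give
\[
-\zeta(w;s)=\frac{1}{\Gamma(w)\Gamma(2-w)}\int_0^\infty\Phi''(t)\,t^{1-w}\,dt.
\]
Split the integral at $t_1$ and integrate the terms $a_1/t-a_3/t^2$ of $\Phi''$ explicitly over $[t_1,\infty)$. This continues the integral to $\Re w>-\frac12$. Near $w=0$ it equals $-a_3/w+I_0+O(w)$, where
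\begin{align*}
I_0&=\lim_{t_1\to\infty}\bigl(t_1\Phi'(t_1)-\Phi(t_1)+\Phi(0)-a_1t_1+a_3\log t_1\bigr)\\
&=a_3+2\delta z+\Phi(0).
\end{align*}
The prefactor is $w+w^2+O(w^3)$. Hence $\zeta$ is holomorphic at $w=0$, and $-\pa_w\zeta(0;s)=2\delta z+\Phi(0)$. This is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The two pairs have the same function $\cP$. By \eqref{eq:exp}, they have the same $n_\chi$ and the same $\delta$. The explicit list of funnel resonances in \cite[Section~3.1]{DFP22} shows that their number in $|s|\le r$ is asymptotic to $d\,\ell_Xr^2/4$. So $d\,\ell_X$ is also the same for both pairs. Since $2\sin\pi\theta=|1-e^{2\pi i\theta}|$ for $0<\theta<1$, the formula follows from Theorem~\ref{thm:A} and \eqref{eq:kappa}.

Suppose that $X$ has a cusp, with generator $g$. As $\varGamma$ is residually finite, it has a subgroup $\varGamma'$ of finite index with $g\notin\varGamma'$. Let $X'=\varGamma'\backslash\mathbb H$, let $\chi'$ be the trivial character, and let $\chi$ be the permutation representation of $\varGamma$ on $\varGamma/\varGamma'$. Functions on $X'$ are the same as $\chi$-twisted sections over $X$. This identification respects the Laplacians, compact supports and the funnels. So the two pairs have the same resonances and the same funnel resonances.

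We have $\varpi_{X',\chi'}=1$. On the other hand, a cycle of length $n$ of a cusp monodromy contributes
\[
\prod_{j=1}^{n-1}|1-e^{2\pi ij/n}|=n
\]
to $\varpi_{X,\chi}$. Since $g$ moves the trivial coset, $\varpi_{X,\chi}\ge2$. The two polynomials $q$ therefore differ by the non-constant term $(2s-1)\log\varpi_{X,\chi}$.
\end{proof}

\begin{thebibliography}{DFP22}

\bibitem[BG90]{BG90} T.~Branson and P.~Gilkey, \emph{The asymptotics of the Laplacian on a manifold with boundary}, Comm. Partial Differential Equations \textbf{15} (1990), 245--272.

\bibitem[BJP05]{BJP05} D.~Borthwick, C.~Judge, and P.~Perry, \emph{Selberg's zeta function and the spectral geometry of geometrically finite hyperbolic surfaces}, Comment. Math. Helv. \textbf{80} (2005), 483--515.

\bibitem[Bo12]{Bo12} D.~Borthwick, \emph{Sharp geometric upper bounds on resonances for surfaces with hyperbolic ends}, Anal. PDE \textbf{5} (2012), arXiv:1006.5478.

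\bibitem[BP11]{BP11} D.~Borthwick and P.~Perry, \emph{Inverse scattering results for manifolds hyperbolic near infinity}, J. Geom. Anal. \textbf{21} (2011), arXiv:0906.0542.

\bibitem[Ca02]{Ca02} G.~Carron, \emph{D\'eterminant relatif et la fonction Xi}, Amer. J. Math. \textbf{124} (2002), 307--352.

\bibitem[DFP21]{DFP21} M.~Doll, K.~Fedosova, and A.~Pohl, \emph{Counting resonances on hyperbolic surfaces with unitary twists}, arXiv:2109.12923.

\bibitem[DFP22]{DFP22} M.~Doll, K.~Fedosova, and A.~Pohl, \emph{Scattering theory with unitary twists}, arXiv:2202.10764.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.

\bibitem[DP26]{DP26} M.~Doll and A.~Pohl, \emph{The divisor of the twisted Selberg zeta function}, arXiv:2607.14981.

\bibitem[EP95]{EP95} J.-P.~Eckmann and C.-A.~Pillet, \emph{Scattering phases and density of states for exterior domains}, arXiv:chao-dyn/9502002.

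\bibitem[FJS16]{FJS16} J.~Friedman, J.~Jorgenson, and L.~Smajlovi\'c, \emph{The determinant of the Lax--Phillips scattering operator}, arXiv:1603.07613.

\bibitem[FJS20]{FJS20} J.~Friedman, J.~Jorgenson, and L.~Smajlovi\'c, \emph{Super-zeta functions and regularized determinants associated to cofinite Fuchsian groups with finite-dimensional unitary representations}, arXiv:2011.12795.

\bibitem[FP20]{FP20} K.~Fedosova and A.~Pohl, \emph{Meromorphic continuation of Selberg zeta functions with twists having non-expanding cusp monodromy}, Selecta Math. \textbf{26} (2020), arXiv:1709.00760.

\bibitem[FvP20]{FvP20} G.~Freixas i Montplet and A.~von Pippich, \emph{Riemann--Roch isometries in the non-compact orbifold setting}, J. Eur. Math. Soc. \textbf{22} (2020), arXiv:1604.00284.

\bibitem[GK69]{GK69} I.~Gohberg and M.~Kre\u{\i}n, \emph{Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., 1969.

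\bibitem[GS71]{GS71} I.~Gohberg and E.~Sigal, \emph{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR-Sb. \textbf{13} (1971), 603--625.

\bibitem[GZ95]{GZ95} L.~Guillop\'e and M.~Zworski, \emph{Upper bounds on the number of resonances for non-compact Riemann surfaces}, J. Funct. Anal. \textbf{129} (1995), 364--389.

\bibitem[GZ97]{GZ97} L.~Guillop\'e and M.~Zworski, \emph{Scattering asymptotics for Riemann surfaces}, Ann. of Math. \textbf{145} (1997), 597--660.

\bibitem[Ti39]{Ti39} E.~C.~Titchmarsh, \emph{The theory of functions}, 2nd ed., Oxford University Press, 1939.

\bibitem[Vo87]{Vo87} A.~Voros, \emph{Spectral functions, special functions and the Selberg zeta function}, Comm. Math. Phys. \textbf{110} (1987), 439--465.

\end{thebibliography}

\end{document}
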